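# Consistent Query Answering with Temporal Order: A Trichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

Which queries over inconsistent temporal data can be answered efficiently? For atemporal data with primary keys, Koutris and Wijsen classified all self-join-free conjunctive queries, but their queries cannot say that one event precedes another. We extend the classification to queries whose order comparisons form disjoint chains, such as $t_1<\dots<t_m$. Consistent answering of every such query is first-order definable, L-complete or coNP-complete, and a polynomial-time test based on 2-edge-connectivity determines which. As a consequence, every self-join-free temporal sequence query with punctual or unbounded ranges is in L or coNP-complete under pointwise repairs of temporal keys, over both the rationals and the integers. Beyond chains the trichotomy fails unless two of L, P and coNP coincide: we give a P-complete query with two atoms.

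## 1 Introduction

Temporal records often contradict each other. Two sources may, for instance, place different patients in the same bed at the same time. *Consistent query answering* (CQA) accepts a query if it holds in every repair of the data [Arenas et al., 1999]. Chomicki and Wijsen [2016] studied CQA for sequences of snapshots, and Bourgaux et al. [2019] studied it in the presence of ontologies. Bienvenu et al. [2025] introduced three kinds of repair for the interval-stamped facts of DatalogMTL [Brandt et al., 2018]. They showed that CQA is coNP-hard already for non-recursive programs. Such bounds concern the worst query of a language. They do not tell a user whether the query at hand is tractable.

Without time, that question has a complete answer for self-join-free conjunctive queries under primary keys. Building on the attack graphs of Wijsen [2012], Koutris and Wijsen [2017; 2019] proved that CQA for each such query is first-order definable, L-complete or coNP-complete. Later work treats negated atoms and multiple keys [Koutris and Wijsen, 2018; 2020], foreign keys [Hannula and Wijsen, 2022] and aggregation [Amezian El Khalfioui and Wijsen, 2024]. We know of no classification that allows order comparisons between variables. Comparisons can neither be ignored nor be treated as joins. Example 3 gives two queries that differ only in the order of two events, one first-order definable and the other coNP-complete.

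We give such a classification for queries whose comparisons form chains. Section 3 defines an attack graph in which an attack must survive the removal of any one comparison, and in which certain atoms act jointly. Section 4 shows that, when this graph is acyclic, values can be fixed independently of the repair. Section 5 states the trichotomy, applies it to interval-stamped data, and shows that it does not extend to arbitrary comparisons. We use the Koutris–Wijsen theorem as a black box. We also adapt their shortening of attack cycles and their method of exchanging one fact at a time, which also appears in [Figueira et al., 2023].

The appendices contain all proofs.

## 2 Preliminaries

**Temporal data.** The timeline is $\mathbb Q$ or $\mathbb Z$. A *dataset* is a finite set of facts $R(\vec c)@\iota$, where $\iota$ is an interval. Each predicate has key positions, which we underline. The *temporal key* of $R$ forbids two different $R$-atoms that agree on the key from holding at the same timepoint. Keys involve an inequality test, so they are not DatalogMTL rules, but the repairs of Bienvenu et al. [2025] apply to them unchanged.

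Their $s$-, $i$- and $p$-repairs restore consistency by minimally deleting facts, shrinking intervals and deleting timepoints, respectively. A $p$-repair selects, at each timepoint, one atom for each key value present. Every such selection that changes only finitely often is a $p$-repair. The three notions coincide when all intervals, after merging adjacent ones, are punctual.

**Sequence queries.** A *sequence query* has the form
$$Q=\varphi_1\wedge\Diamond_{\varrho_1}(\varphi_2\wedge\Diamond_{\varrho_2}(\cdots\varphi_m)).$$
Each $\varphi_i$ is a non-empty conjunction of atoms, and no predicate occurs twice. The operator $\Diamond_\varrho$ means "at some future distance in $\varrho$". Each $\varrho_i$ is $\{c\}$, $(c,\infty)$ or $[c,\infty)$ with $c\ge0$. The query holds if it is true at some timepoint for some values of its variables. We write $\Diamond$ for $\Diamond_{(0,\infty)}$.

**Relational queries.** An *atom* $F$ has a relation name, a set $\mathrm{vars}(F)$ of variables and a key $\mathrm{key}(F)\subseteq\mathrm{vars}(F)$. An assignment $\theta$ of rationals to variables yields the *fact* $\theta(F)$. A *query* $q$ consists of atoms with distinct names and *comparisons* $x<y$ or $x\le y$ between their variables. It is a *chain query* if the arcs $x\to y$ of its comparisons form disjoint directed paths.

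A *database* is a finite set of facts. A *block* consists of all facts of one relation with the same key value. A database is *consistent* if its blocks are singletons, and a *repair* selects one fact per block. A *match* is an assignment that satisfies all atoms and comparisons. The problem $\mathrm{CERT}(q)$ asks whether $q$ is *certain*, that is, whether every repair has a match. All bounds concern data complexity. Only the relative order of values matters, so reductions may use any explicitly given linear order.

To check a candidate answer for a free variable $x$, add two atoms with empty key and sole variable $x$. The resulting query can be certain only if both relations hold the same single value.

The *flattening* $[Q]$ of a sequence query adds a time variable $t_i$ to the key of every atom of $\varphi_i$. It identifies $t_i$ with $t_{i+1}$ if $\varrho_i=\{c\}$. It contains $t_i<t_{i+1}$ if $\varrho_i=(c,\infty)$, and $t_i\le t_{i+1}$ if $\varrho_i=[c,\infty)$. Thus $[Q]$ is a chain query.

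**Closures.** A set $Y$ of variables is *closed under* an atom $H$ if $\mathrm{key}(H)\subseteq Y$ implies $\mathrm{vars}(H)\subseteq Y$. We write $F^*$ for the closure of $\mathrm{key}(F)$ under all atoms, and $F^+$ for its closure under all atoms except $F$. If two assignments agree on $Y$ and send some atoms into one consistent database, then they agree on the closure of $Y$ under those atoms.

**Direct attacks.** The multigraph $\Gamma$ has the variables of $q$ as vertices. It has a *join edge* between any two variables that share an atom, and one further edge for each comparison. *Join paths* and *join components* use only join edges. An atom $F$ *directly attacks* $G\ne F$ if a join path in $\Gamma-F^+$ leads from a variable of $F$ to a variable of $G$. The attack is *strong* if $\mathrm{key}(G)\not\subseteq F^*$.

**Theorem 1** [Koutris and Wijsen, 2017; 2019]. *Let $q$ have no comparisons. If the direct attacks contain a cycle, then $\mathrm{CERT}(q)$ is L-hard under first-order reductions. If some cycle contains a strong attack, then $\mathrm{CERT}(q)$ is coNP-complete. If no cycle does, then $\mathrm{CERT}(q)$ is in L.*

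When applying this theorem, we pad empty keys with a constant.

## 3 Attacks Through Comparisons

**Example 1.** For $R(\underline x,u),S(\underline y,v),u<v$, a repair that tries to avoid matches should take the largest $u$ and the smallest $v$ in each block. These choices are best whatever happens in other blocks. For $R(\underline x,u,u'),S(\underline y,v,v'),u\le v,v'\le u'$, there is no best choice. On data with $u=u'$ and $v=v'$, the two comparisons express the join $u=v$, so Theorem 1 gives coNP-hardness.

This suggests counting a connection only if no single comparison cuts it.

**Definition 1 (Pieces).** Two variables are in the same *piece* of $\Gamma-Z$ if $\Gamma-Z$ has two paths between them that share no comparison. The paths may share join edges.

By Menger's theorem, pieces are the 2-edge-connected components that remain after contracting the join components. Comparisons between different pieces are *bridges*, and they arrange the pieces in a forest. A comparison with both variables in one piece lies on a cycle within that piece. A piece of $\Gamma-Z$ that is disjoint from $Z'$ lies within one piece of $\Gamma-Z'$.

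It is not enough to consider atoms one at a time.

**Definition 2 (Teams).** Atoms $F,G$ are *equivalent* if $F^*=G^*$. They are *partners* if they are equivalent, $\mathrm{key}(F)\not\subseteq G^+$ and $\mathrm{key}(G)\not\subseteq F^+$. A *team* is a non-empty set of atoms connected under the partner relation. A *group* is a maximal team. For a team $\mathcal S$, let $\mathcal S^*$ be the common value of $F^*$ for $F\in\mathcal S$, and put
$$Z(\mathcal S)=\bigcap_{F\in\mathcal S}F^+.$$
Let $K(\mathcal S)$ be the join component, and $C(\mathcal S)$ the piece, of $\Gamma-Z(\mathcal S)$ that contains $\mathcal S^*\setminus Z(\mathcal S)$. Both are empty if that set is empty.

Lemma 1 shows that $K(\mathcal S)$ and $C(\mathcal S)$ are well defined. We identify an atom with its singleton team, and call teams equivalent if their atoms are.

**Definition 3 (Attack graph).** A team $\mathcal S$ *attacks* a disjoint team $\mathcal T$ if $C(\mathcal S)$ contains a variable of $\mathcal T$. The *attack graph* of $q$ has the groups as vertices and these attacks as arcs.

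The attack graph is computable in time polynomial in the size of $q$.

**Example 2.** Consider
$$R(\underline{c,x},y),\quad S(\underline{c,y},x),\quad T(\underline{x',y'},c),\quad x<x',\quad y<y'.$$
Neither $R$ nor $S$ attacks $T$, since each reaches it through one bridge. However, they are partners and $Z(\{R,S\})=\{c\}$, so their group attacks $T$. The atom $T$ attacks the group in return.

**Example 3.** Let $\mathsf{Bed}(\underline b,p)$ say that bed $b$ holds patient $p$, and let $\mathsf{Pump}(\underline d,y)$ say that device $d$ delivers batch $y$. Consider
$$Q_1=\mathsf{Recalled}(\underline y)\wedge\Diamond(\mathsf{Bed}(\underline b,p)\wedge\Diamond(\mathsf{Fever}(\underline p)\wedge\Diamond\,\mathsf{Pump}(\underline d,y))),$$
$$Q_2=\mathsf{Bed}(\underline b,p)\wedge\Diamond(\mathsf{Recalled}(\underline y)\wedge\Diamond(\mathsf{Fever}(\underline p)\wedge\Diamond\,\mathsf{Pump}(\underline d,y))).$$
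In both flattenings all groups are singletons. In $[Q_1]$, the atom $\mathsf{Bed}$ reaches $\mathsf{Pump}$ only through $t_3<t_4$, and $\mathsf{Pump}$ reaches $\mathsf{Bed}$ only through $t_1<t_2$. The attack graph is acyclic. In $[Q_2]$, the comparison $t_2<t_3$ gives each of them a second route, so they attack each other.

## 4 Properties of the Attack Graph

Our first lemma turns derivations of closures into paths.

**Lemma 1.** *Let $\mathcal T$ be a team and $Z=Z(\mathcal T)$. Let $Y'$ be the closure of a set $Y$ under some of the atoms. From every $v\in Y'\setminus Z$ there is a join path inside $Y'\setminus Z$ that ends either*

1. *in $Y$, or*
2. *in $\mathrm{vars}(G)$, where $\mathcal T=\{G\}$ and $\mathrm{key}(G)\subseteq Y'$.*

*Moreover, $\mathcal T^*\setminus Z$ is connected by join edges. If it is non-empty, it meets every atom of $\mathcal T$.*

In particular, partners directly attack each other.

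**Lemma 2.** *If a team $\mathcal S$ attacks $\mathcal T$ and $\mathcal T$ does not attack $\mathcal S$, then $C(\mathcal T)\subseteq C(\mathcal S)$.*

**Proposition 1.** *If the attack graph has a cycle, then two inequivalent groups attack each other.*

The next result drives the upper bounds. It holds for arbitrary comparisons.

**Proposition 2.** *List the groups as $\mathcal S_1,\dots,\mathcal S_n$, and suppose that none attacks an earlier one. Suppose that $q$ is certain in a database whose relations for $\mathcal S_1,\dots,\mathcal S_j$ are consistent. Then a single assignment to the variables of $\mathcal S_1,\dots,\mathcal S_j$ extends to a match in every repair.*

A group may influence several bridges and have no best choice. However, the parts of the query behind different bridges are independent. We can therefore take the most permissive partial match behind each bridge and combine them.

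## 5 Data Complexity Analysis

### 5.1 Chain Queries

**Theorem 2.** *Let $q$ be a chain query.*

1. *If its attack graph is acyclic and all groups are singletons, then $\mathrm{CERT}(q)$ is definable in first-order logic with $<$.*
2. *If its attack graph is acyclic and some group has several atoms, then $\mathrm{CERT}(q)$ is L-complete.*
3. *If its attack graph has a cycle, then $\mathrm{CERT}(q)$ is coNP-complete.*

*The upper bounds hold for arbitrary comparisons.*

*Proof sketch.* Proposition 2 lets us process the groups in order. Each step is an instance of a tractable query without comparisons. For hardness, we first show that a team can simulate a single atom. We then use cycles of comparisons to simulate joins. This leaves one configuration, whose simplest instance is
$$R(\underline k,u),\quad S(\underline l,v),\quad k<v<u<l.$$
We treat it by a reduction from satisfiability that uses crossing intervals. ∎

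### 5.2 Interval-Stamped Data

**Theorem 3.** *Let $Q$ be a sequence query, over either timeline. Deciding whether $Q$ holds in every $p$-repair is logspace-equivalent to $\mathrm{CERT}([Q])$. It is therefore in L if the attack graph of $[Q]$ is acyclic, and coNP-complete otherwise. On datasets with punctual intervals, the same holds for $s$- and $i$-repairs.*

Thus, in Example 3, the query $Q_1$ is tractable and $Q_2$ is coNP-complete.

### 5.3 Beyond Chains

**Proposition 3.** *$\mathrm{CERT}(q)$ is P-complete for the query*
$$R(\underline k,u,u'),\ S(\underline l,v,v'),\quad u<k,\ u<l,\ v<k,\ v<l,\ l<u',\ k<v'.$$

Here the two atoms attack each other. The problem is nevertheless tractable, because its blocks can be repaired greedily in chronological order.

## 6 Conclusion and Future Work

We have classified consistent answering for all self-join-free conjunctive queries with chains of comparisons. This yields a dichotomy for temporal sequence queries under pointwise repairs.

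Three questions remain open. The first is whether a P versus coNP-complete dichotomy holds for arbitrary comparisons. By Proposition 3, it would need a different criterion unless P = NP. The second concerns bounded non-punctual ranges, which constrain a pair of timepoints from both sides. The third concerns $s$- and $i$-repairs of non-punctual data. Our lower bounds apply to them, but our algorithms do not.

## A Proofs for Section 4

### Proof of Lemma 1

If $\mathcal T=\{G\}$, then $Z$ is closed under every atom except possibly $G$. If $|\mathcal T|\ge2$, then $Z$ is closed under all atoms. For $H\notin\mathcal T$, this holds because each $F^+$ with $F\in\mathcal T$ is closed under $H$. For $H\in\mathcal T$, it holds because $H$ has a partner in $\mathcal T$, so that $\mathrm{key}(H)\not\subseteq Z$.

Use induction on the step at which $v$ enters $Y'$. If $v\in Y$, we are done. Otherwise $v\in\mathrm{vars}(H)$, where $\mathrm{key}(H)$ was obtained earlier. If $\mathrm{key}(H)\not\subseteq Z$, continue from a variable of $\mathrm{key}(H)\setminus Z$. If $\mathrm{key}(H)\subseteq Z$, then $Z$ is not closed under $H$, and the second alternative holds.

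For the last two statements, take any $G\in\mathcal T$, put $Y=\mathrm{key}(G)$, and close under all atoms. Every path then ends in the clique $\mathrm{vars}(G)\setminus Z$. ∎

### Proof of Lemma 2

Choose $G\in\mathcal T$, a variable $x\in\mathrm{vars}(G)\cap C(\mathcal S)$, and $F\in\mathcal S$ with $x\notin F^+$. Then $\mathrm{key}(G)\not\subseteq F^+$.

Suppose $v\in C(\mathcal T)\cap Z(\mathcal S)$. Lemma 1 with $Y=\mathrm{key}(F)$ and $Y'=F^+$ gives a join path from $v$ to $\mathrm{key}(F)$ that avoids $Z(\mathcal T)$. So $\mathcal T$ attacks $\mathcal S$, a contradiction.

Hence $C(\mathcal T)$ lies in one piece of $\Gamma-Z(\mathcal S)$. If it is non-empty, it contains a variable of $G$, which is equal or adjacent to $x$. That piece is therefore $C(\mathcal S)$. ∎

### Proof of Proposition 1

By Lemma 2, a shortest cycle has length two. Let $\mathcal S,\mathcal T$ be its groups, and suppose they are equivalent.

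Since $\mathcal S$ attacks $\mathcal T$, there are $F\in\mathcal S$ and $G\in\mathcal T$ with $\mathrm{key}(G)\not\subseteq F^+$. They are not partners, so $\mathrm{key}(F)\subseteq G^+$. The derivation of $F^+$ does not use $G$, so $F^+\subseteq G^+$. Every partner $G'$ of $G$ therefore also satisfies $\mathrm{key}(G')\not\subseteq F^+$. By connectivity, every member of $\mathcal T$ does.

Symmetrically, some $G_0\in\mathcal T$ satisfies $\mathrm{key}(F')\not\subseteq G_0^+$ for all $F'\in\mathcal S$. Then $F$ and $G_0$ are partners, a contradiction. ∎

### Proof of Proposition 2

In this proof, each comparison is also a vertex that subdivides its edge. A *witness* is a match $\mu$ together with a *threshold* $\mu(c)$, taken from the values of the database, for each comparison $c$. We require $\mu(x)\le\mu(c)<\mu(y)$ if $c$ is $x<y$, and $\mu(x)\le\mu(c)\le\mu(y)$ if $c$ is $x\le y$. Every match extends to a witness.

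A group $\mathcal T$ *controls* the variables in $C(\mathcal T)$ and the comparisons with both variables in $C(\mathcal T)$. Let $V_j$ consist of the variables and comparisons controlled by no $\mathcal S_i$ with $i>j$. It contains all variables of $\mathcal S_1,\dots,\mathcal S_j$. We prove the following by downward induction on $j$.

$(*_j)$ *If $q$ is certain and the relations of $\mathcal S_1,\dots,\mathcal S_j$ are consistent, then one assignment on $V_j$ extends to a witness in every repair.*

The case $j=n$ is immediate. Assume $(*_j)$, and take a database satisfying the hypothesis of $(*_{j-1})$. Put $\mathcal S=\mathcal S_j$, $Z=Z(\mathcal S)$ and $C=C(\mathcal S)$. A repair is determined by a repair $r$ of the relations of $\mathcal S$ and a repair $\rho$ of the later relations.

Call an assignment $\theta$ on $V_j$ *good* if, for every $\rho$, it extends to a witness in the database whose later facts lie in $\rho$. We call such an extension a *$\rho$-extension*. A good $\theta$ is *live* in $r$ if $\theta(F)\in r$ for all $F\in\mathcal S$. By $(*_j)$, every $r$ has a live assignment.

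**Step 1: one class is live in every $r$.** Call good assignments $\theta,\theta'$ *linked* if, for some $F\in\mathcal S$, they agree on $\mathrm{key}(F)$ and their facts for $\mathcal S\setminus\{F\}$ are jointly consistent. For each $\rho$, their $\rho$-extensions then agree on $F^+\supseteq Z$. Take the classes of the transitive closure of this relation. For each $\rho$, all $\rho$-extensions of members of one class agree on $Z$. A class is live if one of its members is.

Choose $r$ whose set of live classes is inclusion-minimal, and let $\mathcal K$ be live in $r$. Suppose that $\mathcal K$ is not live in some $r'$. Among the repairs with the same live classes as $r$, we may take $r$ to share as many facts as possible with $r'$.

Let $\theta\in\mathcal K$ be live in $r$. Some fact $\theta(F)$ is not in $r'$. Replace it in $r$ by the fact that $r'$ selects from its block. Any newly live assignment uses the new fact and is linked to $\theta$. So no new class becomes live, and by minimality the live classes are unchanged. The overlap with $r'$ has grown, a contradiction. Thus $\mathcal K$ is live in every $r$.

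**Step 2: separating $C$ from $V_{j-1}$.** Let $N$ be the set of comparisons in $V_j$ that do not have both variables in one piece of $\Gamma-Z$. Let $U$ be the connected component of $\Gamma-Z-N$ containing $C$, with $U=\emptyset$ if $C=\emptyset$. We claim that
$$U\cap V_{j-1}=\emptyset.$$

The variables and comparisons inside $C$ are controlled by $\mathcal S$. A comparison in $U$ that is not inside a piece lies outside $N$, and hence outside $V_j$. Every other vertex of $U$ is inside a piece $P\ne C$.

Let $c$ be the bridge at $P$ that leads towards $C$. Then $c\in U$, so a later group $\mathcal T$ controls $c$. Hence $c$ lies on a cycle within $C(\mathcal T)$. Since $c$ is a bridge of $\Gamma-Z$, this cycle contains some $z\in Z$.

Apply Lemma 1 to $\mathcal T$ and $z$, with $Y=\mathrm{key}(F)$ for some $F\in\mathcal S$ and $Y'=\mathcal S^*$. The first alternative would make $\mathcal T$ attack $\mathcal S$. So $\mathcal T=\{G\}$ with $\mathrm{key}(G)\subseteq\mathcal S^*$, which gives
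$$Z(\mathcal T)\subseteq\mathcal S^*\subseteq Z\cup C.$$
Thus $P$ is disjoint from $Z(\mathcal T)$. It contains a variable of $c$, so $P\subseteq C(\mathcal T)$. Everything inside $P$ is controlled by $\mathcal T$, which proves the claim.

**Step 3: combining witnesses.** Let $c_1,\dots,c_s$ be the members of $N$ adjacent to $U$. Each is a bridge or has a variable in $Z$. So $c_i$ has exactly one variable $x_i$ in $U$, and the components $T_i$ of the vertices $c_i$ in $\Gamma-Z-U$ are distinct. The only edge between $U$ and $T_i$ joins $x_i$ to $c_i$.

Choose $\theta_i\in\mathcal K$ whose threshold at $c_i$ is most permissive for $x_i$. This is the largest threshold if $x_i$ is the left variable of $c_i$, and the smallest otherwise. Choose any $\theta_0\in\mathcal K$.

Given $r$ and $\rho$, take $\theta\in\mathcal K$ live in $r$. Let $\mu,\mu_0,\dots,\mu_s$ be $\rho$-extensions of $\theta,\theta_0,\dots,\theta_s$. They agree on $Z$. Define $\mu^*$ as $\mu$ on $U$, as $\mu_i$ on $T_i$, and as $\mu_0$ elsewhere.

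The variables of an atom outside $Z$ lie within one of these parts, so each atom receives its fact from one of the witnesses. The atoms of $\mathcal S$ have their variables in $Z\cup U$, so their facts lie in $r$. Each threshold inequality is likewise inherited from one witness, except those between $x_i$ and $c_i$. These hold by the choice of $\theta_i$.

Thus $\mu^*$ is a witness in the repair given by $r$ and $\rho$. By Step 2, its restriction to $V_{j-1}$ is determined by $\theta_0,\dots,\theta_s$. It is therefore independent of $r$ and $\rho$. ∎

## B Proofs for Section 5.1

### B.1 Upper Bounds

Membership in coNP follows by guessing a repair. Suppose that the attack graph is acyclic, and order the groups as in Proposition 2.

At stage $j$, each relation of $\mathcal S_1,\dots,\mathcal S_{j-1}$ holds one fact. At stage $n+1$ we simply evaluate $q$. For $j\le n$, let $W$ be the set of variables of $\mathcal S_j$. Consider the assignments $\theta$ on $W$ whose $\mathcal S_j$-facts are in the database. Let $\mathcal B$ contain those for which $q$ is certain after the relations of $\mathcal S_j$ are reduced to these facts. Stage $j+1$ decides membership in $\mathcal B$. By Proposition 2, $q$ is certain if and only if

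$(\dagger)$ every repair of the relations of $\mathcal S_j$ contains the facts of some $\theta\in\mathcal B$.

If $\mathcal S_j$ is a singleton, then $(\dagger)$ says that some block lies entirely in $\mathcal B$. This proves part 1 of Theorem 2.

In general, for $Y\subseteq W$, let $\overline Y$ be the intersection of $W$ with the closure of $Y$ under the atoms outside $\mathcal S_j$. Let the query $p$ consist of the atoms of $\mathcal S_j$ and, for each $Y\subseteq W$, two new atoms with key $Y$ and variables $\overline Y$. Fill both new relations with the projection of $\mathcal B$ to $\overline Y$.

These relations are consistent. Indeed, any two members of $\mathcal B$ extend to matches that use a common repair of the relations outside $\mathcal S_j$. The relations for $Y=W$ equal $\mathcal B$, so $(\dagger)$ holds exactly when $p$ is certain.

Each new atom $H$ satisfies $\mathrm{vars}(H)\subseteq H^+$, because of its copy, and so attacks nothing. Each $F\in\mathcal S_j$ satisfies $F^*=W$ in $p$, because the new atoms simulate every part of a derivation that uses atoms outside $\mathcal S_j$. Hence $p$ has no strong attack, and $\mathrm{CERT}(p)$ is in L by Theorem 1. There are constantly many stages, so $\mathrm{CERT}(q)$ is in L.

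### B.2 Deleting Comparisons and Simulating Joins

From now on, all queries in this appendix are chain queries. We write $q'\preceq q$ if $\mathrm{CERT}(q')$ reduces to $\mathrm{CERT}(q)$ in polynomial time.

**Lemma 3.** *If $q'$ results from $q$ by deleting comparisons, then $q'\preceq q$, even by an $\mathrm{AC}^0$ reduction.*

*Proof.* Represent values as integers in $[0,2^b)$. Add $h2^b$ to the values of a variable that is preceded in its chain by $h$ deleted comparisons. Deleted comparisons become true, and nothing else changes. ∎

If a group has several atoms, then two partners directly attack each other. Deleting all comparisons and applying Theorem 1 gives L-hardness. This completes part 2.

Let $E$ be a set of comparisons, each given a direction. The directions are *coherent* if any two members that share a variable are both directed left to right, or both right to left.

**Lemma 4.**

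1. *Let $M$ be a connected multigraph with even degrees, whose nodes are disjoint sets of variables. Suppose that its edges include a set $E$ of comparisons, each joining the nodes that contain its variables. Then $M$ has an Euler tour that directs $E$ coherently.*
2. *Given coherent directions on $E$, there are values $\langle v,n,a\rangle$ for each variable $v$, injective in the integer* level *$n$ and the* tag *$a$, with the following property. Comparisons outside $E$ always hold on these values. A comparison in $E$ holds exactly when the level at its tail is at most the level at its head.*

*Proof.* For part 1, replace each maximal run of consecutive comparisons of $E$ by a single edge between its end nodes. Degrees remain even, so there is an orientation in which every in-degree equals the out-degree. Pass this orientation back to the runs. Now $M$ is connected and balanced, so it has a directed Euler tour.

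For part 2, let $h(v)$ count the comparisons outside $E$ that precede $v$ in its chain, and let $\pi(v)$ be the position of $v$ in that chain. Put $\epsilon(v)=-1$ if $v$ belongs to a member of $E$ directed right to left, and $\epsilon(v)=1$ otherwise. Take
$$\langle v,n,a\rangle=(h(v),\ \epsilon(v)n,\ \pi(v),\ a),$$
ordered lexicographically. ∎

A *ring* is a closed walk in $\Gamma$ that uses no comparison twice. Given rings with disjoint sets of variables, form a query $q^\circ$ as follows. Delete all comparisons. For each ring $L$, add a new variable $w_L$ to every atom that meets $L$, and put it in the key exactly when the key meets $L$.

**Lemma 5.** *We have $q^\circ\preceq q$. Each closure $F^+$ or $F^*$ in $q^\circ$ consists of the corresponding closure in $q$ and the variables $w_L$ for the rings that this closure meets.*

*Proof.* The operation that adds to a set the variables $w_L$ of the rings it meets preserves unions, inclusions and non-inclusions. This proves the statement about closures.

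For each ring, take as nodes the join components of the subgraph induced by its variables, and as edges its comparisons. Apply Lemma 4(1) to each ring, and then Lemma 4(2) to all their comparisons together.

Take a database for $q^\circ$, with integer values. In a fact where $w_L$ has value $n$, replace the value $a$ of each $v\in L$ by $\langle v,n,a\rangle$. Use level $0$ for variables on no ring, and drop the new columns. This is a bijection on facts that preserves blocks.

A match of $q^\circ$ gives a match of $q$. Conversely, in a match of $q$ the level is constant on each node and does not decrease along the tour. It is therefore constant on each ring, and we recover a match of $q^\circ$. ∎

Below we use flows in which comparisons have capacity one and join edges have unbounded capacity. Recall that augmentation never reduces the flow on an edge leaving the source or entering a sink.

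### B.3 From Teams to Atoms

**Lemma 6.** *If two inequivalent teams of $q$ attack each other, then there is a chain query $q'\preceq q$ in which two inequivalent atoms attack each other.*

*Proof.* Let the teams be $\mathcal S$ and $\mathcal T$, with $|\mathcal S|\ge2$. It suffices to replace $\mathcal S$ by one atom while keeping $\mathcal T$, since we can then repeat with the roles exchanged.

Suppose first that some $F\in\mathcal S$ attacks $\mathcal T$ by itself. Follow a path of partners from a member attacked by $\mathcal T$ to $F$. By Lemma 2, at each step either the current member attacks $\mathcal T$, or $\mathcal T$ attacks the next member. So some member and $\mathcal T$ attack each other, and we are done.

Assume now that no member of $\mathcal S$ attacks $\mathcal T$. Put $Z=Z(\mathcal S)$ and $K=K(\mathcal S)$. Call an atom *inner* if it meets $K$. Its variables then lie in $Z\cup K$. Its key meets $K$, because $Z$ is closed under all atoms.

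Every $v\in K$ belongs to $K(F)$ for some $F\in\mathcal S$. To see this, take a shortest join path in $K$ from $v$ to $\mathcal S^*\setminus Z$, and choose $F$ so that its last vertex is outside $F^+$. Consequently $K$ contains no variable of $\mathcal T$. By Lemma 1, $\mathcal T^*\setminus Z$ is connected by join edges. It contains a variable of $\mathcal T$, so $\mathcal T^*\cap K=\emptyset$.

**Keeping two comparisons at $K$.** Take two comparison-disjoint paths $Q_1,Q_2$ in $\Gamma-Z(\mathcal T)$ from a variable of $\mathcal T$ to a variable of $\mathcal S$. Cut each at its first vertex in $Z\cup K$.

Those that end in $K$, when reversed, form a flow from $K$ to $\mathcal T^*\setminus Z$ in $\Gamma-Z$. Since $\mathcal S$ attacks $\mathcal T$, we can augment this flow to value two. We obtain comparison-disjoint paths $P_1,P_2$ that meet $K$ only in their first vertices $v_1,v_2$. Their first edges are comparisons $c_1,c_2$, and these include the edges by which $Q_1,Q_2$ enter $K$.

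If $Q_i$ ends in $Z$, extend it to a variable of $\mathcal S$ by a join path that avoids $Z(\mathcal T)$. Lemma 1 provides this path, with $Y=\mathrm{key}(F)$ and $Y'=F^+$. Here we choose $F\in\mathcal S$ so that $F^+$ omits a variable of $\mathcal T$, which excludes the lemma's second alternative.

We have $v_1\ne v_2$. Otherwise choose $F\in\mathcal S$ with $v_1\in K(F)$. Since $F^+\subseteq Z\cup K$, the paths $P_1,P_2$ would show that $F$ attacks $\mathcal T$.

By Lemma 3, we may delete every comparison touching $K$ except $c_1,c_2$. All four paths survive, and each $v_i$ now occurs in exactly one comparison.

**The query $q'$.** Let $\partial$ be the set of variables of $Z$ that occur in inner atoms. Replace all inner atoms by one atom $T$ with key $\partial\cup\{w\}$ and non-key variables $K$, where $w$ is new. The closures of the atoms of $\mathcal T$ are unchanged, and $T^+\subseteq Z\cup\{w\}$. No edge of $\Gamma$ is lost. The four paths therefore show that $T$ and $\mathcal T$ attack each other. They are inequivalent because $w\notin\mathcal T^*$.

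**The gadget.** To prove $q'\preceq q$, we keep all non-inner facts and replace each $T$-block by a gadget. Fix a walk $F_0,\dots,F_r$ that visits every member of $\mathcal S$ and in which consecutive atoms are partners.

Start from a base assignment that has the block's values on $\partial$ and fresh values on $K$. For each fact $\tau$ of the block, define a *branch* of *positions* $(\tau,0),\dots,(\tau,r)$. Position $(\tau,j)$ is obtained from its predecessor by giving fresh values to $K\setminus F_j^+$. The predecessor of $(\tau,0)$ is the base assignment, which is not itself a position.

Choose the base value of $v_i$ so that $c_i$ holds against every value of its other variable. Choose each fresh value of $v_i$ on branch $\tau$ to behave under $c_i$ exactly like $\tau(v_i)$. A small perturbation achieves this, since $v_i$ occurs in only one comparison. The gadget consists of the facts $\theta(H)$ for all positions $\theta$ and inner atoms $H$.

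Join all positions $(\tau,0)$ by one central *link* labelled $F_0$. For $j\ge1$, join $(\tau,j-1)$ and $(\tau,j)$ by a link labelled $F_j$. Two positions agree on $v\in K$ exactly when $v\in F^+$ for every label $F$ on the route between them. Consecutive labels on a route are partners.

Suppose that distinct positions agree on $\mathrm{key}(H)$.

- If $H$ is not a label on their route, their $H$-facts coincide. Neither position then lies on an $H$-labelled link, since otherwise the route would leave that position through a partner of $H$.
- If $H$ is a label on their route, it is the only label, again because neighbouring labels are partners. Their $H$-facts then differ, as $\mathrm{vars}(H)\not\subseteq H^+$.

Thus each link gives one block, with one fact for each of its positions, and all other blocks are singletons. A repair of the gadget selects one position at each link.

**If $q'$ is certain, then so is $q$.** Every repair of a gadget contains all facts of some position. To find it, start at the position selected by the central link, and move outwards as long as the next link selects its outer position. Select the corresponding fact $\tau$ in each $T$-block. A match of $q'$ in the resulting repair gives a match of $q$, because the position's value for $v_i$ either behaves like $\tau(v_i)$ or always satisfies $c_i$.

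**If $q$ is certain, then so is $q'$.** Take a repair for $q'$. In the gadget where it selects $\tau$, let every link select its position nearest to $\lambda=(\tau,r)$. Let $\mu$ be a match of $q$ in the resulting repair. Since $K$ is connected by join edges, all inner facts of $\mu$ come from one gadget. Extend the positions of that gadget to $Z$ using the values of $\mu$.

Let $\theta$ be a position nearest to $\lambda$ such that $\theta(F)=\mu(F)$ for some $F\in\mathcal S$. The variables of $\mathcal S^*$ on which $\theta$ and $\mu$ agree include $Z\cup\mathrm{vars}(F)$. This set is closed under all atoms. A failure would occur at an inner atom labelling a link at $\theta$, and $\mu$ would then use the fact of a nearer position. So $\mu$ and $\theta$ agree on $\mathcal S^*$. Every link at $\theta$ therefore selects $\theta$, which forces $\theta=\lambda$.

All values of $\lambda$ on $K$ were created on branch $\tau$, because the walk visits every member of $\mathcal S$. Take a shortest join path in $K$ from $v_i$ to some $y\in\mathcal S^*\setminus Z$. If $v_i=y$, then $\mu(v_i)=\lambda(v_i)$. Otherwise, the variables before $y$ lie outside $\mathcal S^*$ and are fresh at every position. So the facts of $\mu$ along the path all come from one position. That position has the value $\lambda(y)$ and hence lies on branch $\tau$.

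In both cases $\mu(v_i)$ behaves like $\tau(v_i)$. Using the values of $\tau$ on $K\cup\{w\}$ gives a match of $q'$. ∎

### B.4 Two Atoms That Attack Each Other

By Proposition 1 and Lemma 6, the next lemma completes part 3 of Theorem 2.

**Lemma 7.** *If inequivalent atoms $F,G$ attack each other, then $\mathrm{CERT}(q)$ is coNP-hard.*

*Proof.* Put $A=F^+$, $B=G^+$, $A'=A\setminus B$ and $B'=B\setminus A$. The attacks imply $\mathrm{key}(F)\not\subseteq B$ and $\mathrm{key}(G)\not\subseteq A$. By Lemma 1, $A'$ is connected by join edges and meets $\mathrm{key}(F)$. The same holds for $B'$ and $\mathrm{key}(G)$.

In Cases 1–3 we choose rings so that $F$ and $G$ directly attack each other in $q^\circ$. They remain inequivalent, so one of these attacks is strong. Theorem 1 and Lemma 5 then give hardness.

**Case 1: one attack is direct.** Say that $G$ directly attacks $F$. The attack of $F$ on $G$ gives a ring $L$ that avoids $A$ and meets both atoms. In $q^\circ$, they share $w_L\notin F^+$, and the direct attack of $G$ persists.

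In the remaining cases, $K_F=K(F)$ contains no variable of $G$, and so it misses $B'$. Symmetrically, $K_G=K(G)$ misses $A'$. Thus $K_F$ and $K_G$ are distinct join components of $\Delta=\Gamma-(A\cup B)$.

Since $F$ attacks $G$, there are two comparison-disjoint paths from $K_F$ to $K_G\cup B'$ that lie in $\Delta$, except possibly for their last vertices. Symmetrically, there are two such paths from $K_G$ to $K_F\cup A'$.

**Case 2: $K_F$ and $K_G$ are in one piece of $\Delta$.** One ring avoiding $A\cup B$ meets both atoms. Its new variable gives both direct attacks.

**Case 3: they are in different connected components of $\Delta$.** Both paths from $K_F$ end in $B'$. Close them within $K_F$ and $B'$ into a ring that avoids $A$ and meets both atoms. Symmetrically, obtain a ring that avoids $B$ and meets both atoms. The two rings are disjoint, and each gives one direct attack.

**Case 4: a bridge $e$ of $\Delta$ separates $K_F$ from $K_G$.** Let $\Delta_F$ and $\Delta_G$ be the components of $\Delta-e$ that contain them.

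There is a flow of value two from $K_F$, through $\Delta_F$, to the sinks $e$ and $B'$. Start with a path to $e$ and augment once. This gives comparison-disjoint paths, one to $e$ and one to $B'$. Do the same in $\Delta_G$. Together these paths give a walk
$$a\ \leadsto\ K_G\ \leadsto\ e\ \leadsto\ K_F\ \leadsto\ b,\qquad a\in A',\quad b\in B',$$
that uses no comparison twice. Its interior lies in $\Delta_G$ before $e$ and in $\Delta_F$ after $e$.

Form a multigraph whose nodes are $\{a\}$, $\{b\}$ and the join components of $\Delta$ visited by the walk. Its edges are the comparisons on the walk, the first and last steps if these are join edges, and a dummy edge between $b$ and $a$. Lemma 4 gives a coherent Euler tour and the values $\langle v,n,a\rangle$. Reversing the tour if necessary, assume that it starts at $a$ and ends with the dummy edge from $b$. It then crosses $e$ from $\Delta_G$ to $\Delta_F$, and visits $K_G$ before $K_F$.

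*A crossing problem.* We reduce from satisfiability of CNF formulas in which each clause is entirely positive or entirely negative [Garey and Johnson, 1979]. We may assume that clauses are non-empty and that each variable $x_1,\dots,x_n$ occurs with both signs. Place the following distinct integer points from left to right:

1. $k_i<p_i<r_i<s_i$, for $i=1,\dots,n$;
2. one point for each clause;
3. $r'_i<s'_i<m_i<l_i$, for $i=n,\dots,1$.

We define red and blue *families* of intervals.

- Red family $i$ has a short interval $(k_i,r_i)$ and a long interval $(k_i,r'_i)$.
- Blue family $i$ has a short interval $(s'_i,l_i)$ and a long interval $(s_i,l_i)$.
- A positive clause at point $c$ is a blue family with an interval $(p_i,c)$ for each of its variables $x_i$.
- A negative clause at point $c$ is a red family with an interval $(c,m_i)$ for each of its variables $x_i$.

A red $(k,u)$ and a blue $(v,l)$ *clash* if $k<v<u<l$. The order of the points gives exactly three kinds of clash:

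- the long red and long blue intervals of the same index $i$;
- the short red interval $i$ and an interval $(p_i,c)$;
- the short blue interval $i$ and an interval $(c,m_i)$.

Every interval occurs in a clash, and any two families have at most one clash between them.

The formula is satisfiable exactly when one interval can be selected from each family without a clash. Given a satisfying assignment, select long red and short blue for each true variable, and short red and long blue for each false variable. In each clause, select a true literal. Conversely, given a clash-free selection, make $x_i$ true when its red interval is long. The interval selected in each clause then identifies a true literal.

*The database.* For each clash $\gamma$, between a red $(k,u)$ and a blue $(v,l)$, define an assignment $\theta_\gamma$ with the following levels and tags.

| Variables | Level | Tag |
|---|---|---|
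| $A\cap B$ | $0$ | a constant |
| $A'$ | $k$ | the red family |
| $B'$ | $l$ | the blue family |
| $K_F$ | $u$ | the red interval |
| $K_G$ | $v$ | the blue interval |
| $\Delta_F\setminus K_F$ | $u$ | $\gamma$ |
| $\Delta_G\setminus K_G$ | $v$ | $\gamma$ |
| all others | $0$ | $\gamma$ |

The database consists of the facts $\theta_\gamma(H)$ for all clashes $\gamma$ and atoms $H$. Its $F$-facts and $F$-blocks correspond to the red intervals and families. Its $G$-facts and $G$-blocks correspond to the blue ones.

The relation of every other atom $H$ is consistent:

- If its key has a variable tagged $\gamma$, or meets both $A'$ and $B'$, then the key determines the clash.
- If its key meets $K_F$, then $\mathrm{vars}(H)\subseteq K_F\cup A$, and the red interval determines these values. The case of $K_G$ is symmetric.
- Otherwise its key lies in $A$ or in $B$. If it lies in both, then so does $\mathrm{vars}(H)$, and all values are constant. If it lies only in $A$, then $\mathrm{vars}(H)\subseteq A$, and the red family determines the values. The case of $B$ is symmetric.

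Repairs therefore correspond to selections. If a selection contains a clash $\gamma$, then $\theta_\gamma$ is a match, since its levels along the tour are $k,v,\dots,v,u,\dots,u,l$.

Conversely, let a match use the red interval $(k,u)$ and the blue interval $(v,l)$. Every fact comes from some $\theta_\gamma$. So levels are constant on $A'$, on $B'$, and on each join component of $\Delta$. In particular, $a,K_G,K_F,b$ have levels $k,v,u,l$.

Levels do not decrease along the tour from $a$ to $b$. For comparisons, this follows from Lemma 4. For a first or last join edge, it follows because the fact concerned comes from a clash. Hence $k\le v\le u\le l$. These four points are distinct, so the selected intervals clash.

Thus $q$ is certain exactly when the formula is unsatisfiable. ∎

## C Proofs for Sections 5.2 and 5.3

### Proof of Theorem 3

No predicate occurs twice in $Q$. We may therefore shift the facts for $\varphi_i$ backwards by the sum of the left endpoints of $\varrho_1,\dots,\varrho_{i-1}$. This preserves repairs and changes the ranges to $\{0\}$, $(0,\infty)$ and $[0,\infty)$. Merge conjunctions separated by $\{0\}$, and let $m$ now be the number of conjunctions.

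The endpoints of the dataset divide the timeline into *cells*: the endpoints themselves and the open intervals they delimit. The data is constant on each cell. Over $\mathbb Z$, split cells with fewer than $m$ points into singletons.

In each non-singleton cell $J$, choose points $p_1(J)<\dots<p_m(J)$. In a singleton cell, let all $p_i(J)$ equal its point. Build a database for $[Q]$ by sampling the predicates of $\varphi_i$ at the points $p_i(J)$. Only the order of these points is needed, so the construction takes logarithmic space.

A $p$-repair that falsifies $Q$ restricts to a repair without a match. Conversely, extend a repair of the sample to the $p$-repair that is constant on each cell. If $Q$ holds there at times $t_i\in J_i$, then the times $p_i(J_i)$ satisfy the same comparisons and give a match in the sample. This proves one reduction.

For the other, take a database for $[Q]$ and replace its time values by even integers in the same order. Read each fact as a punctual temporal fact, and undo the shifts. The repairs of the database correspond to the $s$-, $i$- and $p$-repairs of the resulting dataset. ∎

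### Proof of Proposition 3

**Membership.** Order the blocks by key, breaking ties arbitrarily. Define the *reach* of a fact to be its last value if its middle value is below its key, and $-\infty$ otherwise. An earlier fact $f$ and a later fact $g$ of the other relation form a match exactly when:

- the key of $g$ is below the reach of $f$, and
- the key of $f$ lies strictly between the two non-key values of $g$.

Process the blocks in order. In each block, consider the facts that form no match with earlier selections, and select one of least reach.

Suppose that some repair has no match. By induction, each greedy selection has reach at most that of the corresponding fact of this repair. The next fact of this repair therefore remains available. So the procedure succeeds exactly when $q$ is not certain.

**Hardness.** We reduce from the value problem for monotone circuits of fan-in two [Goldschlager, 1977], assuming that the output is not a constant. List the gates in topological order. Just before each non-constant gate, insert two copy gates for its inputs. Number all gates $1,\dots,N$.

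Each original gate is an $R$-block and each copy gate is an $S$-block, with the gate's number as key. View the two non-key values of a fact as an open interval. Gate $g$ has the following facts:

- an *off* fact $(g-\frac12,N+1)$, unless $g$ is the output;
- for an OR gate or a copy gate, $(h-\frac12,h+\frac12)$ for each input $h$;
- for an AND gate, $(g-\frac52,g-\frac12)$;
- for a true constant, $(g-\frac12,g-\frac14)$.

Selected facts of gates $h<g$ from different relations form a match exactly when $h$ is off and the interval of $g$ contains $h$. By induction, every gate that is not off in a repair without matches is true. Conversely, if the output is true, turn off the false gates and let each true gate select a fact that justifies its value. This repair has no match. So $q$ is certain exactly when the output is false. ∎
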